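\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Sharp H\"older thresholds for the Freidlin--Wentzell and support theorems for degenerate chains of SDEs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a chain of differential equations in which only the first line is forced by a Brownian motion, under a weak H\"ormander-type condition. The drift is not Lipschitz continuous, so the associated controlled equation may have many solutions. Let $\beta_i^j$ be the H\"older exponent of the $i$-th drift in the $j$-th variable. We prove that the Freidlin--Wentzell large deviation principle holds if $\beta_i^j>(i-1)/j$, and that the Stroock--Varadhan support theorem holds if $\beta_i^j>(i-2)/(j-1)$. For blocks of dimension at least two, counter-examples show that each of these inequalities is necessary: both theorems fail at the critical exponent, with arbitrarily small H\"older constant. In particular, a weakly well-posed equation with additive noise can give exponentially small probability to a neighbourhood of a solution of the noiseless equation.
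\end{abstract}

{\small\textbf{Keywords:} degenerate SDEs, large deviations, support theorem, H\"older drift, Peano phenomenon.}

{\small\textbf{MSC:} Primary: 60F10, 60H10; Secondary: 34F05, 93D15.}

\section{Introduction}

We study which paths a noise can produce, and at what cost, when it is transmitted through a chain of $n\ge2$ differential equations with irregular coefficients. The model is
\begin{equation}\label{eq:SDE}
\begin{cases}
dX^1_t=F_1(t,X^1_t,\dots,X^n_t)\,dt+\eps\,\sigma(t,X_t)\,dW_t,\\
dX^2_t=F_2(t,X^1_t,\dots,X^n_t)\,dt,\\
dX^3_t=F_3(t,X^2_t,\dots,X^n_t)\,dt,\\
\quad\vdots\\
dX^n_t=F_n(t,X^{n-1}_t,X^n_t)\,dt,
\end{cases}
\qquad t\in[0,T].
\end{equation}
Here $X^i$ takes values in $\R^{d_i}$, with $d=d_1\ge\dots\ge d_n$ and $N=\sum_i d_i$, and $W$ is a $d$-dimensional Brownian motion. The noise passes from one line to the next because $D_{x_{i-1}}F_i$ has full rank. In the variables $x_j$ with $j\ge i$, the function $F_i$ is only H\"older continuous, with exponent $\beta_i^j$.

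For smooth coefficients, two classical theorems describe the law of $X$ through the \emph{skeleton equation}, obtained by replacing $\eps\,dW_t$ with $u_t\,dt$ for a control $u\in L^2$. The Stroock--Varadhan theorem says that the support of the law is the closure of the set of skeleton paths. The Freidlin--Wentzell theorem says that, as $\eps\to0$, such a path is followed with probability of logarithmic order $-\|u\|_{L^2}^2/(2\eps^2)$. With a H\"older drift, the control no longer determines the path. We show that the two theorems nevertheless hold, respectively, when
\[
\beta_i^j>\frac{i-2}{j-1}\qquad\text{and}\qquad \beta_i^j>\frac{i-1}{j},\qquad 2\le i\le j\le n,
\]
and that these conditions are necessary when $d_n\ge2$. For $n=2$, the support theorem thus needs no H\"older condition at all, while the threshold for large deviations is $1/2$.

\paragraph{Large deviations and support for non-Lipschitz SDEs.}
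When the noise is non-degenerate, the large deviation principle (LDP) holds for bounded, uniformly continuous coefficients \cite[Theorem 5.3.1]{FW}. Non-uniqueness for the limiting equation is then harmless. In Peano's example it only becomes visible at a slower speed \cite{GHR}.

When the noise is degenerate, the usual proofs rely on uniqueness for the skeleton equation. Azencott's method \cite{Az} gives the LDP for locally Lipschitz coefficients \cite{BC}, and Fang and Zhang \cite{FZ} reached log-Lipschitz-type conditions. Chiarini and Fischer \cite{CF} allow continuous coefficients, but assume both strong well-posedness of the SDE and uniqueness for the skeleton. Puhalskii \cite{Pu} reduces the LDP to uniqueness for an idempotent equation. In \cite{CH}, a Dini continuous drift is allowed, but it vanishes with the noise and the limiting drift is Lipschitz. Ill-posed skeletons are treated in \cite{CDD} for scalar volatility models, and \cite{RYZ} studies kinetic equations with singular drift in the different regime of small time. The classical versions of the support theorem \cite{SV72,GP} also assume a Lipschitz drift. To our knowledge, neither theorem was available for \eqref{eq:SDE} with a general $\beta$-H\"older drift in the degenerate lines, for any $\beta<1$.

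\paragraph{Regularization by noise along a chain.}
Well-posedness of \eqref{eq:SDE} for fixed $\eps$ is much better understood. Delarue and Menozzi \cite{DM} proved density estimates for Lipschitz drifts. Chaudru de Raynal and Menozzi \cite{CM} proved weak uniqueness for $\beta_i^j>(2i-3)/(2j-1)$ and showed that it can fail below this value. Strong uniqueness is proved in \cite{CHM} above $(2j-2)/(2j-1)$. For $\alpha$-stable noise, Marino and Menozzi \cite{MM} obtain weak well-posedness together with counter-examples below $(1+\alpha(i-2))/(1+\alpha(j-1))$. Our two exponents are the formal values of this expression at $\alpha=\infty$ and $\alpha=1$. They lie on either side of the Brownian threshold:
\begin{equation}\label{eq:order}
\frac{i-2}{j-1}<\frac{2i-3}{2j-1}<\frac{i-1}{j}.
\end{equation}
So the support theorem holds for all exponents for which weak uniqueness is known, whereas the Freidlin--Wentzell theorem does not.

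\paragraph{Difficulties caused by an ill-posed skeleton.}
The upper bound in the LDP holds for all continuous coefficients. The difficulty is the lower bound, because a deterministic shift of $W$ cannot choose among the solutions of the skeleton equation. We use a feedback shift instead. We linearize the links along the target path and rescale the $i$-th component by $h^{i-1}$, as in \cite{DM,CM,MM}. As in the flow estimates of \cite{CM,MM}, the H\"older terms then contribute only a bounded error. We absorb this error by stabilizing the linear part. This is the high-gain method of control theory; see \cite{GHO}, and \cite{BPA} for observers with H\"older nonlinearities.

Optimality needs a different construction from the Peano-type examples of \cite{CM,MM}. In those, one short push takes the system to a nearby equilibrium at which the drift is smooth. We build a drift against which the control has to act at all times, whatever the scale at which it tries to hold the system.

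\paragraph{Model and assumptions.}
We write $F=(F_1,\dots,F_n)$ and assume throughout:
\begin{description}
\item[{[C]}] $F$ and $\sigma$ are continuous on $[0,T]\times\R^N$, and $|F(t,x)|\le C(1+|x|)$.
\item[{[UE]}] The $d\times d$ matrix $\sigma$ is invertible, and $\sigma$, $\sigma^{-1}$ are bounded.
\item[{[H]}] For $2\le i\le n$, $F_i$ depends only on $(t,x_{i-1},\dots,x_n)$. The derivative $D_{x_{i-1}}F_i$ exists, is continuous in $(t,x)$ and has rank $d_i$ everywhere.
\end{description}
Weak solutions then exist (see \cite{SV79}). They need not be unique, and our results apply to all of them.

\paragraph{Examples.}
The LDP below covers the following systems.
\begin{enumerate}
\item An equation $\dot y=f(t,y)+\xi$ driven by a small Ornstein--Uhlenbeck process $\xi$, if $f$ is $\beta$-H\"older with $\beta>1/2$.
\item A particle $\ddot y=f(t,y)+\xi$ with the same forcing, if $\beta>1/3$.
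\item A harmonically coupled chain of oscillators with a heat bath at the first site, if the pinning force at site $k$ has exponent $\beta>1-1/k$.
\end{enumerate}

\paragraph{Organization of the paper.}
Section \ref{sec:main} states the results. Section \ref{sec:track} proves a lower bound for the probability of a tube, from which Section \ref{sec:proofs} derives both theorems. Section \ref{sec:counter} contains the counter-examples. The Appendix proves the standard upper bound and two technical lemmas.

\section{Notations and Main Results}\label{sec:main}

We denote by $\|\cdot\|$ the supremum norm on $[0,T]$ and by $[\,\cdot\,]_{1/4}$ the $1/4$-H\"older seminorm. Path spaces carry the uniform topology. Constants $C$ may change from line to line. If $\mathcal M$ is a real continuous martingale with $d\langle\mathcal M\rangle_t\le v^2dt$, the Dambis--Dubins--Schwarz and Fernique theorems give
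\begin{equation}\label{eq:holder}
\PP\bigl([\mathcal M]_{1/4}\ge \lambda v\bigr)\le Ce^{-\lambda^2/C},\qquad \lambda>0,\quad C=C(T).
\end{equation}

The \emph{admissible paths} from $x\in\R^N$ form the closed set
\[
\mathcal S_x:=\Bigl\{\phi\in C([0,T];\R^N):\ \phi_0=x,\ \ \phi^i_t=x_i+\int_0^tF_i(s,\phi_s)\,ds\ \text{ for } i\ge2\Bigr\}.
\]
The Freidlin--Wentzell action is
\[
I_x(\phi):=\frac12\int_0^T\bigl|\sigma^{-1}(t,\phi_t)\bigl(\dot\phi^1_t-F_1(t,\phi_t)\bigr)\bigr|^2dt
\]
if $\phi\in\mathcal S_x$ and $\phi^1\in H^1$, and $I_x(\phi):=+\infty$ otherwise. Thus $\{I_x<\infty\}$ is the set of all skeleton paths. For $2\le i\le j\le n$ and $R>0$, we set
\begin{multline*}
\omega^R_{ij}(r):=\sup\bigl\{|F_i(t,z)-F_i(t,z')|:\ t\in[0,T],\ |z|,|z'|\le R,\\
|z_j-z_j'|\le r,\ z_k=z'_k\text{ for }k\ne j\bigr\}.
\end{multline*}

\begin{theorem}[Large deviations]\label{thm:LDP}
Assume that, for every $R>0$,
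\begin{equation}\label{eq:condLDP}
\liminf_{h\to0}\sum_{2\le i\le j\le n}\frac{\omega^R_{ij}(h^j)}{h^{i-1}}=0.
\end{equation}
Let $x^\eps\to x$ and let $X^\eps$ be any weak solution of \eqref{eq:SDE} starting from $x^\eps$. Then $I_x$ has compact level sets and, for every Borel set $E$ of paths,
\[
-\inf_{\operatorname{int}E}I_x\le\liminf_{\eps\to0}\eps^2\log\PP(X^\eps\in E)\le\limsup_{\eps\to0}\eps^2\log\PP(X^\eps\in E)\le-\inf_{\overline E}I_x.
\]
\end{theorem}

\begin{theorem}[Support]\label{thm:support}
Assume that, for every $R>0$,
\begin{equation}\label{eq:condSupp}
\liminf_{h\to0}\sum_{2\le i\le j\le n}\frac{\omega^R_{ij}(h^{j-1})}{h^{i-2}}=0.
\end{equation}
Then, for every $\eps>0$, the law of any weak solution of \eqref{eq:SDE} starting from $x$ has support $\mathcal S_x$. Moreover, $\mathcal S_x$ is the closure of $\{I_x<\infty\}$.
\end{theorem}

Condition \eqref{eq:condLDP} holds if $\omega^R_{ij}(r)=o(r^{(i-1)/j})$, and \eqref{eq:condSupp} holds if $\omega^R_{ij}(r)=o(r^{(i-2)/(j-1)})$. The terms with $i=2$ in \eqref{eq:condSupp} always tend to zero.

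The next result shows that $o$ cannot be replaced by $O$ for any pair $(i,j)$, except in these automatic terms. Fix $2\le i\le j\le n$ and $\kappa>0$. We consider the following chain in $(\R^2)^n$, started from $X_0=0$:
\begin{equation}\label{eq:counter}
dX^1_t=\eps\,dW_t,\qquad dX^k_t=\bigl[X^{k-1}_t+\mathbf 1_{k=i}\,\kappa\,G(t,X^j_t/\kappa)\bigr]dt,\quad 2\le k\le n.
\end{equation}
We call $G:\R\times\R^2\to\R^2$ a \emph{$\beta$-drift} if it is bounded, satisfies $G(t,0)=0$, and $|G(t,y)-G(t',y')|\le C(|t-t'|+|y-y'|^\beta)$. The zero path then has zero action. The H\"older constant in \eqref{eq:counter} is $C\kappa^{1-\beta}$, which is arbitrarily small with $\kappa$.

\begin{theorem}[Failure at the critical exponents]\label{thm:counter}
\leavevmode
\begin{enumerate}
\item[(a)] There exist a $\frac{i-1}{j}$-drift $G$ and constants $c,C,\delta_1>0$ such that, for all $\kappa>0$ and $0<\delta\le\kappa\delta_1$, the solutions of \eqref{eq:counter} satisfy
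\[
-C\kappa^2\le\liminf_{\eps\to0}\eps^2\log\PP(\|X^\eps\|\le\delta)\le\limsup_{\eps\to0}\eps^2\log\PP(|X^\eps_T|\le\delta)\le-c\kappa^2 .
\]
\item[(b)] If $i\ge3$, there exist a $\frac{i-2}{j-1}$-drift $G$ and $\delta_1>0$ such that $\PP(\|X^\eps\|\le\kappa\delta_1)=0$ for all $\kappa,\eps>0$ and every weak solution of \eqref{eq:counter}.
\item[(c)] In $(\R^3)^n$, the lower bound of the LDP and, for $i\ge 3$, the support theorem fail at these same exponents for time-independent drifts.
\end{enumerate}
\end{theorem}

By \eqref{eq:order} and \cite[Theorem 1]{CM}, the equation in (a) is weakly well-posed. Note also that in (a) the Freidlin--Wentzell lower bound already fails for the law at time $T$.

\begin{corollary}\label{cor:iff}
Let $d_n\ge2$ and $\beta_i^j\in(0,1]$. Consider the class of all coefficients satisfying \textbf{[C]}, \textbf{[UE]}, \textbf{[H]} and $\omega^R_{ij}(r)=O(r^{\beta_i^j})$ for all $R$ and $2\le i\le j\le n$.
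\begin{enumerate}
\item[(i)] The conclusion of Theorem \ref{thm:LDP} holds in the whole class if and only if $\beta_i^j>\frac{i-1}{j}$ for all $i,j$.
\item[(ii)] The conclusion of Theorem \ref{thm:support} holds in the whole class if and only if $\beta_i^j>\frac{i-2}{j-1}$ for all $i,j$.
\end{enumerate}
If $d_n\ge3$, the same is true for the subclass of time-independent coefficients.
\end{corollary}

\begin{remark}[About the rank condition]
Assumption \textbf{[H]} cannot be replaced by a general bracket condition on the smooth part of the drift. Take $dX^1=\eps\,dW$ and $dX^2=(\sin^2(X^1)+|X^2|^\beta)\,dt$ in $\R^2$, with $X_0=0$ and any $\beta\in(0,1)$. Almost surely $X^2_t>0$ for $t>0$, hence $X^2_t\ge((1-\beta)t)^{1/(1-\beta)}$. The zero path has zero action but is not in the support.
\end{remark}

\begin{remark}[What is left open]
Theorems \ref{thm:LDP} and \ref{thm:support} hold for scalar blocks, but we do not prove that the exponents are optimal there. Nor do we decide whether the example in Theorem \ref{thm:counter}(a) satisfies an LDP with some rate function other than $I_0$.
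\end{remark}

\section{The Stabilized Dynamics}\label{sec:track}

In this section we fix $\phi\in\mathcal S_x$ and set $R:=\|\phi\|+1$.

\subsection{Linearization along an admissible path}

Let $A_t$ be the $N\times N$ matrix whose only non-zero blocks are
\[
[A_t]_{i,i-1}:=D_{x_{i-1}}F_i(t,\phi_t),\qquad 2\le i\le n.
\]
Let $B:\R^d\to\R^N$ be the embedding of the first block, and let
\[
\mathbb T_h:=\operatorname{diag}(\mathrm{Id}_{d_1},h\,\mathrm{Id}_{d_2},\dots,h^{n-1}\mathrm{Id}_{d_n}).
\]
The following lemma is the usual stabilization by a weighted Gramian (cf.\ \cite{Ko}).

\begin{lemma}\label{lem:P}
There is a $C^1$ family of symmetric matrices $P_t\ge\mathrm{Id}$, $t\in[0,T]$, such that
\begin{equation}\label{eq:riccati}
P_tA_t+A_t^*P_t-P_tBB^*P_t\le-\tfrac12P_t .
\end{equation}
\end{lemma}

\begin{proof}
By \textbf{[H]}, the range of $A_t^{k-1}B$ is the $k$-th block of $\R^N$. Since $A_t$ is nilpotent, the matrix
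\[
S_t:=\int_0^\infty e^{-s}e^{-sA_t}BB^*e^{-sA_t^*}\,ds
\]
is therefore well defined, positive definite and continuous in $t$. Integrating the $s$-derivative of the integrand gives $A_tS_t+S_tA_t^*+S_t=BB^*$. Hence $P=S^{-1}$ satisfies $PA+A^*P-PBB^*P=-P$. Any symmetric $C^1$ family that is uniformly close enough to $S^{-1}$ is positive definite and satisfies \eqref{eq:riccati}. Finally, \eqref{eq:riccati} is preserved when $P$ is multiplied by a constant larger than $1$.
\end{proof}

\subsection{A lower bound for tubes}

We will keep the $i$-th component within distance of order $ah^{i-1}$ of $\phi^i$. At this scale the irregular part of the drift has relative size
\[
\Theta(a,h):=\sum_{2\le i\le j\le n}\frac{\omega^R_{ij}(ah^{j-1})}{ah^{i-2}} .
\]

\begin{prop}\label{prop:track}
There exist $\eta\in(0,1/2)$ and $C_0>0$, depending only on $\phi$, $T$ and the coefficients, with the following property. Let $a,h\in(0,\eta]$, $\eps>0$, $x'\in\R^N$ and $g\in H^1([0,T];\R^d)$ satisfy $g_0=x_1$ and
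\begin{equation}\label{eq:small}
\Theta(a,h)\le\eta,\qquad \|g-\phi^1\|\le\eta a,\qquad \eps h^{1/4}\le\eta a,\qquad|\mathbb T_h^{-1}(x'-x)|\le\eta a .
\end{equation}
Then every weak solution $X$ of \eqref{eq:SDE} starting from $x'$ satisfies
\[
\PP(\|X-\phi\|\le2a)\ge\frac12\exp\Bigl(-\frac{U^2}{2\eps^2}-\frac{2U}{\eps}\Bigr),
\]
where
\[
U:=\sup_{\|\chi-\phi\|\le2a}\bigl\|\sigma^{-1}(\cdot,\chi)\bigl(\dot g-F_1(\cdot,\chi)\bigr)\bigr\|_{L^2}+C_0\frac ah .
\]
\end{prop}

\begin{proof}
The constants $C$ below do not depend on $\eta,a,h,\eps,x',g$. Set $\psi:=(g,\phi^2,\dots,\phi^n)$ and
\[
\zeta_t:=a^{-1}\mathbb T_h^{-1}(X_t-\psi_t),\qquad V_t:=\langle P_t\zeta_t,\zeta_t\rangle,\qquad\tau:=\inf\{t\le T:V_t\ge1\},
\]
with $\inf\emptyset=\infty$. We have $V_0\le C\eta^2\le1/2$ for $\eta$ small. For $t\le\tau\wedge T$ we have $|\zeta_t|\le1$, and hence $|X_t-\phi_t|\le2a\le1$.

\emph{Step 1: change of measure.} Define
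\[
u_t:=\sigma^{-1}(t,X_t)\Bigl(\dot g_t-F_1(t,X_t)-\frac a{2h}B^*P_t\zeta_t\Bigr)\mathbf 1_{t\le\tau}.
\]
Taking $\chi_t=\phi_t+(X-\phi)_{t\wedge\tau}$, we see that $\|u\|_{L^2}\le U$ for a suitable $C_0$. By the Girsanov theorem, $\tilde W:=W-\eps^{-1}\int_0^\cdot u_s\,ds$ is a Brownian motion under a probability $\QQ$ such that
\begin{equation}\label{eq:girsanov}
\frac{d\PP}{d\QQ}=\exp\Bigl(-\frac1\eps\int_0^Tu_s\cdot d\tilde W_s-\frac1{2\eps^2}\int_0^T|u_s|^2ds\Bigr).
\end{equation}

\emph{Step 2: the rescaled equation.} Up to time $\tau\wedge T$,
\[
d\zeta_t=\frac1h\Bigl(A_t\zeta_t-\frac12BB^*P_t\zeta_t+e_t\Bigr)dt+\frac\eps aB\sigma(t,X_t)\,d\tilde W_t,
\]
where $e^1=0$ and
\[
e^i_t=\frac{F_i(t,X_t)-F_i(t,\phi_t)}{ah^{i-2}}-[A_t]_{i,i-1}\zeta^{i-1}_t,\qquad i\ge2 .
\]
Let $\varpi$ be a common modulus of continuity of the maps $D_{x_{i-1}}F_i$ on $[0,T]\times\{|z|\le R\}$. To estimate $e^i$, we replace the components of $\phi_t$ by those of $X_t$ one at a time. Since $|X^{i-1}_t-\phi^{i-1}_t|\le2ah^{i-2}$, replacing the component $i-1$ first changes $F_i$ by $[A_t]_{i,i-1}(X^{i-1}_t-\phi^{i-1}_t)$, up to an error at most $2ah^{i-2}\varpi(2a)$. Replacing a component $j\ge i$ changes $F_i$ by at most $\omega^R_{ij}(ah^{j-1})$. Moreover, $X^{i-1}-\phi^{i-1}$ equals $ah^{i-2}\zeta^{i-1}$ if $i\ge3$, and $a\zeta^1+g-\phi^1$ if $i=2$. Therefore
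\[
|e_t|\le\Theta(a,h)+2n\,\varpi(2a)+C\eta\le C\bigl(\eta+\varpi(2\eta)\bigr).
\]

\emph{Step 3: stability.} Let
\[
\mathcal M_t:=\frac{2\eps}{a}\int_0^{t\wedge\tau}\langle P_s\zeta_s,B\sigma(s,X_s)\,d\tilde W_s\rangle,
\]
so that $d\langle\mathcal M\rangle_t\le(C\eps/a)^2dt$. By the It\^o formula and \eqref{eq:riccati}, up to time $\tau\wedge T$,
\[
dV_t\le\frac1h\Bigl(-\frac{V_t}2+C\Bigl(|e_t|+h+\frac{\eps^2h}{a^2}\Bigr)\Bigr)dt+d\mathcal M_t\le\frac1h\Bigl(-\frac{V_t}2+\frac18\Bigr)dt+d\mathcal M_t ,
\]
provided $\eta$ is small. On $\{\tau\le T\}$, let $s<\tau$ be the last time before $\tau$ at which $V=1/2$. On $[s,\tau]$ the drift above is at most $-1/(8h)$, so
\[
\mathcal M_\tau-\mathcal M_s\ge\frac12+\frac{\tau-s}{8h}\ge\frac18\Bigl(\frac{\tau-s}h\Bigr)^{1/4}.
\]
Thus $[\mathcal M]_{1/4}\ge h^{-1/4}/8\ge\eps/(8\eta a)$ on $\{\tau\le T\}$. By \eqref{eq:holder}, $\QQ(\tau\le T)\le1/4$ for $\eta$ small.

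By the Chebyshev inequality, $\QQ(\int_0^Tu\cdot d\tilde W>2U)\le1/4$. Integrating \eqref{eq:girsanov} over the complement of these two events gives the result.
\end{proof}

\section{Large Deviations and Support}\label{sec:proofs}

The upper bound needs no regularity and is essentially known (cf.\ \cite{DEW,Pu}). The Appendix gives a short proof that covers arbitrary weak solutions.

\begin{lemma}\label{lem:upper}
Under \textbf{[C]} and \textbf{[UE]}, the level sets of $I_x$ are compact and the upper bound of Theorem \ref{thm:LDP} holds.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:LDP}}
Let $I_x(\phi)<\infty$, $\delta>0$ and $\lambda\in(0,1]$. We apply Proposition \ref{prop:track} with $g=\phi^1$ and $a=\lambda h$. Since
\[
\Theta(\lambda h,h)\le\frac1\lambda\sum_{2\le i\le j\le n}\frac{\omega^R_{ij}(h^j)}{h^{i-1}},
\]
condition \eqref{eq:condLDP} provides a sequence $h\to0$ along which $\Theta(\lambda h,h)\le\eta$, $h\le\eta$ and $2a<\delta$. For each such $h$, the remaining conditions in \eqref{eq:small} hold when $\eps$ is small. Hence
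\[
\liminf_{\eps\to0}\eps^2\log\PP(\|X^\eps-\phi\|<\delta)\ge-U^2/2 .
\]
By continuity of $\sigma^{-1}$ and $F_1$, we have $U\to\sqrt{2I_x(\phi)}+C_0\lambda$ as $h\to0$. Letting then $\lambda\to0$ gives the lower bound $-I_x(\phi)$. Lemma \ref{lem:upper} completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:support}}
The support is contained in the closed set $\mathcal S_x$. Conversely, let $\phi\in\mathcal S_x$ and $a\in(0,\eta]$. Choose a smooth $g$ with $g_0=x_1$ and $\|g-\phi^1\|\le\eta a$. Since $a\le1$, condition \eqref{eq:condSupp} gives $\liminf_{h\to0}\Theta(a,h)=0$. So \eqref{eq:small} holds with $x'=x$ for some $h\le\eta$, and $\PP(\|X-\phi\|\le2a)>0$. As $a$ is arbitrary, $\phi$ belongs to the support.

Now keep $a,h,g$ fixed and let $\eps\to0$. Proposition \ref{prop:track} and Lemma \ref{lem:upper} give
\[
\inf\{I_x(\chi):\|\chi-\phi\|\le2a\}\le U^2/2<\infty.
\]
Hence $\{I_x<\infty\}$ is dense in $\mathcal S_x$.\qed

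\section{Counter-examples at the Critical Exponents}\label{sec:counter}

In \eqref{eq:counter} with $\kappa=1$, the processes $w=X^{i-1}$ and $y=X^j$ satisfy
\begin{equation}\label{eq:ode}
y^{(m)}=w+G(t,y),\qquad m=j-i+1 .
\end{equation}
We first study this equation path by path. Fix integers $\ell,m\ge1$, and set $q:=\ell+m$ and $\rho(y):=|y|^{1/q}$. The drift will have H\"older exponent $\ell/q$. In this section, $y_1,y_2$ and $w_1,w_2$ denote the scalar coordinates of $y,w\in\R^2$.

Here is the idea. The first coordinate of $G$ is $\rho(y)^\ell$. It always pushes in the same direction, so a solution that stays small must have $\rho(y)^\ell$ at most of the order of $|w|$ nearby. The second coordinate is $\pm\rho(y)^\ell$, and where $\rho(y)\approx r$ its sign alternates on the time scale $r$. To compensate, a forcing of size $r^\ell$ must vary by an amount of order $r^\ell$ in a time of order $r$. Its $\ell$-th derivative is then of order one, whatever the value of $r$. The only way out is $w\approx0$, which the noise makes unlikely.

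\subsection{Construction of the drift}

The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:liouville}
There exists $K=K(\ell,m)\ge1$ such that no $y\in C^m([-K,K];\R^2)$ satisfies
\[
|y(0)|=1,\qquad |y|\le2^q,\qquad|y_1^{(m)}-\rho(y)^\ell|\le1/K,\qquad|y_2^{(m)}|\le2^\ell+1 .
\]
\end{lemma}

We set $C_1:=2(2m)^m(4K)^q$ and $M:=4(C_1+2)$. In particular, $M\ge4K$. A \emph{clock} is a function $\theta\in C^1([0,T];\R)$ with $1/2\le\dot\theta\le2$.

\begin{lemma}\label{lem:b}
There exist $L\ge1$ and a smooth function $b:\R\times(0,\infty)\to[-1,1]$, with $\rho\,|\nabla b(t,\rho)|$ bounded, that have the following property. For every clock $\theta$ and $r>0$, every interval of length $Lr$ in $[0,T]$ contains closed intervals $J_+$, $J_-$ of length $Mr$ such that
\[
b(\theta_s,\rho)=\pm1\qquad\text{for } s\in J_\pm,\ \rho\in[r/M,Mr].
\]
\end{lemma}

We define $G(t,0):=0$ and, for $y\neq0$,
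\begin{equation}\label{eq:G}
G(t,y):=\bar\rho^{\,\ell}\,\bigl(1,\,b(t,\bar\rho)\bigr),\qquad\bar\rho:=\rho(y)\wedge1 .
\end{equation}
The bound on $\nabla b$ shows that $G$ is a Lipschitz function of $t$ and of $\bar\rho^{\,\ell}=(|y|\wedge1)^{\ell/q}$. Hence $G$ is an $\ell/q$-drift.

\subsection{A deterministic rigidity property}

\begin{prop}\label{prop:rigid}
There exist $c_0,\delta_0\in(0,1/2]$, depending only on $\ell,m,T$, with the following property. Let $\theta$ be a clock, and let $w\in C^{\ell-1}([0,T];\R^2)$ and $y\in C^m([0,T];\R^2)$ satisfy
\[
y^{(m)}(s)=w(s)+G(\theta_s,y(s)),\qquad\|w\|\le\delta_0,\qquad\|y\|\le\delta_0 .
\]
If $t\in[T/3,2T/3]$ and $h\ge0$ are such that
\begin{equation}\label{eq:flat}
|w^{(\ell-1)}(s)-w^{(\ell-1)}(t)|\le c_0(|s-t|+h)\qquad\text{for all }s\in[0,T],
\end{equation}
then $|w(t)|\le h^\ell$.
\end{prop}

\begin{proof}
Write $\rho(s):=\rho(y(s))$ and $\mu(s):=|w(s)|^{1/\ell}$. Let $H\ge\max(L,4K^2)$ be a large constant, fixed in Step 2. We take $c_0:=H^{-1}(3H)^{-\ell}$, and $\delta_0$ so small that $\rho,\mu\le T/(9H)$ on $[0,T]$. Steps 1 and 2 each select a point of almost maximal size, as in the doubling lemma of \cite{PQS}.

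\emph{Step 1: $w$ controls $y$.} We claim that, whenever $|s-t|\le2T/9$, there is $r\in[\rho(s),T/(9H)]$ such that
\begin{equation}\label{eq:step1}
r\le K\max_{|v-s|\le2Kr}\mu(v).
\end{equation}
The interval in \eqref{eq:step1} lies in $[0,T]$, since $2Kr\le T/9$. If $\rho(s)=0$, take $r=0$. Otherwise, let $s'$ maximize $v\mapsto\rho(v)-|v-s|/K$ over $[0,T]$ and set $r:=\rho(s')$. Then
\[
r\ge\rho(s),\qquad|s'-s|\le Kr,\qquad\rho(v)\le r+|v-s'|/K .
\]
In particular, $\rho\le2r$ on $[s'-Kr,s'+Kr]$. If \eqref{eq:step1} failed, we would have $|w|\le r^\ell/K$ on this interval. The function $v\mapsto r^{-q}y(s'+rv)$ would then contradict Lemma \ref{lem:liouville}.

\emph{Step 2: a window on which $w$ is almost constant.} Suppose, for a contradiction, that $\mu(t)>h$. Let $s_*$ maximize $s\mapsto\mu(s)-|s-t|/H$ over $[0,T]$ and set $r_*:=\mu(s_*)$. Then
\begin{equation}\label{eq:pick}
r_*>h,\qquad|s_*-t|\le Hr_*\le T/9,\qquad\mu(s)\le r_*+|s-s_*|/H .
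\end{equation}
On $J:=[s_*-Hr_*,s_*+Hr_*]$ we thus have $|s-t|\le2Hr_*\le 2T/9$ and $|w|\le2^\ell r_*^\ell$. Let $p$ be the Taylor polynomial of $w$ at $t$ of degree $\ell-1$. By \eqref{eq:flat},
\[
|w(s)-p(s)|\le c_0(|s-t|+h)^\ell\le c_0(3Hr_*)^\ell=r_*^\ell/H,\qquad s\in J .
\]
Hence $|p|\le(2^\ell+1)r_*^\ell$ on $J$. By the equivalence of norms on polynomials of degree less than $\ell$, this gives $|\dot p|\le C_\ell\,r_*^{\ell-1}/H$ on $J$. We now fix $H\ge8(C_\ell L+2)$. On $J':=[s_*,s_*+Lr_*]\subset J$ we get
\begin{equation}\label{eq:const}
|w(s)-w(s_*)|\le(C_\ell L+2)\,r_*^\ell/H\le r_*^\ell/8 .
\end{equation}
For $s\in J'$, let $r$ be given by Step 1. By \eqref{eq:step1} and \eqref{eq:pick},
\[
r\le K\Bigl(r_*+\frac{Lr_*+2Kr}H\Bigr)\le2Kr_*+\frac r2 .
\]
Therefore
\begin{equation}\label{eq:rho}
\rho(s)\le4Kr_*\le Mr_*,\qquad s\in J' .
\end{equation}

\emph{Step 3: the two signs.} Let $J_\pm\subset J'$ be given by Lemma \ref{lem:b} with $r=r_*$, and set $z_\pm:=y_2\mp y_1$. Then
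\[
z_\pm^{(m)}=w_2\mp w_1+\rho^\ell\,\bigl(b(\theta,\rho)\mp1\bigr).
\]
On $J_\pm$, by \eqref{eq:rho}, the last term vanishes unless $\rho<r_*/M$. It is thus bounded by $2r_*^\ell/M$. Also, $|z_\pm|\le2(4Kr_*)^q$ on $J_\pm$. The mean value theorem for the $m$-th finite difference with step $Mr_*/m$ gives a point $s_\pm\in J_\pm$ such that
\[
|z_\pm^{(m)}(s_\pm)|\le\Bigl(\frac{2m}{Mr_*}\Bigr)^m\,2(4Kr_*)^q\le\frac{C_1}M\,r_*^\ell .
\]
So $|(w_2\mp w_1)(s_\pm)|\le(C_1+2)r_*^\ell/M=r_*^\ell/4$. With \eqref{eq:const}, we obtain $|(w_2\mp w_1)(s_*)|\le r_*^\ell/2$ for both signs. This implies $|w(s_*)|\le r_*^\ell/2$, which contradicts $|w(s_*)|=r_*^\ell>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

If $X$ solves \eqref{eq:counter} with parameters $(\kappa,\eps)$, then $X/\kappa$ solves it with parameters $(1,\eps/\kappa)$. We may therefore assume $\kappa=1$. As in \eqref{eq:ode}, we write $w=X^{i-1}$, $y=X^j$ and $m=j-i+1$.

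\paragraph{Proof of (a).}
Take $G$ from \eqref{eq:G} with $\ell=i-1$, so that $q=j$ and $w^{(\ell-1)}=X^1=\eps W$. Let $\mathcal E:=\{\|w\|\le\delta_0,\ \|y\|\le\delta_0\}$. The main point is that
\begin{equation}\label{eq:E}
\limsup_{\eps\to0}\eps^2\log\PP(\mathcal E)<0 .
\end{equation}

\emph{Step 1: an alternative.} Let $\lambda>0$, to be fixed below. Divide $[0,T]$ into $\nu:=\lceil\lambda/\eps^2\rceil$ intervals $\Delta_k$ of length $h:=T/\nu$. The variables
\[
O_k:=h^{-1/2}\sup_{s,s'\in\Delta_k}|W_s-W_{s'}|
\]
are independent, and $\E[e^{\gamma O_k^2}]\le e$ for a universal $\gamma>0$. Let $f$ equal $\eps h^{-1/2}O_k$ on $\Delta_k$ and $0$ outside $[0,T]$. Let $f^*$ be its centred Hardy--Littlewood maximal function. Summing the oscillations of $\eps W$ over the intervals that meet the segment between $s$ and $t$ gives
\[
|\eps W_s-\eps W_t|\le\int_{|v-t|\le|s-t|+h}f(v)\,dv\le2(|s-t|+h)f^*(t).
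\]
By Proposition \ref{prop:rigid}, on $\mathcal E$ every $t\in[T/3,2T/3]$ satisfies $f^*(t)>c_0/2$ or $|w(t)|\le h^\ell$. Hence $\mathcal E\subset\mathcal E_1\cup\mathcal E_2$, where
\[
\mathcal E_1:=\bigl\{\operatorname{Leb}\{f^*>c_0/2\}\ge T/6\bigr\},\qquad
\mathcal E_2:=\bigl\{\operatorname{Leb}\{t\le T:|w(t)|\le h^\ell\}\ge T/6\bigr\}.
\]

\emph{Step 2: the event $\mathcal E_1$.} We have $\int f^2=\eps^2\sum_kO_k^2$. By the maximal inequality in $L^2$, there is $c_1>0$, independent of $\lambda$ and $\eps$, such that $\sum_kO_k^2\ge c_1/\eps^2$ on $\mathcal E_1$. We fix $\lambda:=\gamma c_1/2$. The exponential Markov inequality gives
\[
\PP(\mathcal E_1)\le\exp(\nu-\gamma c_1/\eps^2)\le\exp(1-\lambda/\eps^2).
\]

\emph{Step 3: the event $\mathcal E_2$.} Let $\nu':=\lfloor\lambda'/\eps^2\rfloor$ and $h':=T/\nu'$, with $\lambda'>0$ and $\eps$ small. Given the past up to time $s$, the variable $w_1(s+h')$ is Gaussian with variance $c_\ell\,\eps^2(h')^{2\ell-1}$, where $c_\ell>0$. Since $h\le T\eps^2/\lambda$ and $h'\ge T\eps^2/\lambda'$,
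\[
\PP\bigl(|w(s+h')|\le h^\ell\,\big|\,\mathcal F_s\bigr)\le\frac{Ch^\ell}{\eps\,(h')^{\ell-1/2}}\le C\lambda^{-\ell}(\lambda')^{\ell-1/2}\le\frac1{24},
\]
once $\lambda'$ is fixed small enough. For $v\in[0,h']$, let $S(v)$ be the number of $k\in\{0,\dots,\nu'-1\}$ such that $|w(v+kh')|\le h^\ell$. Successive conditioning gives
\[
\E[e^{S(v)}]\le e\Bigl(1+\frac{e-1}{24}\Bigr)^{\nu'}\le e^{1+\nu'/12}.
\]
On $\mathcal E_2$, the average of $S$ over $[0,h']$ is at least $\nu'/6$. The Jensen and Markov inequalities yield $\PP(\mathcal E_2)\le e^{1-\nu'/12}$. This proves \eqref{eq:E}.

\emph{Step 4: the law at time $T$.} Suppose that $\|\eps W\|\le\delta_1$ and $|X_T|\le\delta_1$, with $\delta_1\le1$. Then $\|w\|\le C\delta_1$. The first coordinate of the $i$-th equation gives
\[
\int_0^T(|y(s)|\wedge1)^{\ell/q}\,ds\le|X^i_T|+T\|w\|\le C\delta_1 .
\]
Since $G$ is bounded, $y$ is Lipschitz continuous with a constant independent of $\delta_1$ and $\eps$. So $\mathcal E$ occurs if $\delta_1$ is fixed small enough. Therefore
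\[
\PP(|X_T|\le\delta_1)\le\PP(\mathcal E)+\PP(\|\eps W\|>\delta_1),
\]
and the upper bound in (a) follows from \eqref{eq:E}.

\emph{Step 5: the lower bound.} Apply Proposition \ref{prop:track} with $\phi=0$, $g=0$ and $a=\Lambda h$, for a new parameter $h$. Then $\Theta(a,h)\le C\Lambda^{-m/q}\le\eta$ for a large fixed $\Lambda$, and $U=C_0\Lambda$. Taking $h$ small, we get $\liminf_{\eps\to0}\eps^2\log\PP(\|X\|\le\delta)\ge-C_0^2\Lambda^2/2$ for every $\delta>0$.

\paragraph{Proof of (b).}
Take $G$ from \eqref{eq:G} with $\ell=i-2\ge1$, so that $q=j-1$ and $w^{(\ell-1)}=X^2$. Let $\delta_1:=\min(c_0,\delta_0)$. On $\{\|X\|\le\delta_1\}$ we have $|\dot X^2|=|X^1|\le c_0$, so \eqref{eq:flat} holds with $h=0$. Proposition \ref{prop:rigid} gives $w(T/2)=0$. But $w(T/2)$ is an iterated integral of $\eps W$, hence a non-degenerate Gaussian vector. The event therefore has probability zero.

\paragraph{Proof of (c).}
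Add a third coordinate $Z^k$ to each block. With an independent scalar Brownian motion $W'$ and $Z_0=0$, let
\[
dZ^1_t=\eps\,dW'_t,\qquad dZ^k_t=(Z^{k-1}_t+\mathbf 1_{k=n})\,dt,\quad2\le k\le n .
\]
In \eqref{eq:counter}, replace $G(t,\cdot)$ by $G(Z^n_t,\cdot)$. The new drift is time-independent and Lipschitz continuous in the added variables, and \textbf{[H]} still holds. Let $\phi$ be the path with $Z^n_t=t$ and all other coordinates zero. It has zero action. In a tube of radius at most $1/2$ around $\phi$, the process $Z^n$ is a clock, so Proposition \ref{prop:rigid} applies path by path. In case (a), the tube of radius $\delta_0$ is thus contained in $\mathcal E_1\cup\mathcal E_2$, and these events depend only on $W$. In case (b), the tube of radius $\delta_1$ is contained in $\{w(T/2)=0\}$. The conclusions follow as before.\qed

\subsection{Proof of Corollary \ref{cor:iff}}
Sufficiency follows from Theorems \ref{thm:LDP} and \ref{thm:support}. For necessity, let each link be the projection of $x_{k-1}$ on its first $d_k$ coordinates. Place the example of Theorem \ref{thm:counter} in the first two coordinates of each block, or in the first three for the time-independent case. It belongs to the class as soon as $\beta_i^j$ does not exceed the critical exponent. Adding coordinates can only decrease the probability of a tube, so the failure persists.\qed

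\appendix
\section{Appendix}

\subsection{The large deviation upper bound}

\paragraph{Proof of Lemma \ref{lem:upper}.}
By \textbf{[C]} and the Gr\"onwall lemma, $X^\eps$ lies in a bounded subset of $C^{1/4}$, depending only on $\Lambda$, on the event $\{[\eps\int_0^\cdot\sigma\,dW]_{1/4}\le\Lambda\}$. By \eqref{eq:holder}, the complement has probability at most $Ce^{-\Lambda^2/(C\eps^2)}$. The laws are thus exponentially tight. By the usual covering argument (see \cite[Lemma 1.2.18 and Theorem 4.1.11]{DZ}), it is enough to prove that, for every path $\phi$,
\begin{equation}\label{eq:local}
\lim_{\delta\to0}\limsup_{\eps\to0}\eps^2\log\PP(\|X^\eps-\phi\|\le\delta)\le-I_x(\phi).
\end{equation}
If $\phi\notin\mathcal S_x$, the probability vanishes for small $\delta$ and $\eps$, because $X^\eps\in\mathcal S_{x^\eps}$ and $F$ is continuous. Let $\phi\in\mathcal S_x$. For $f\in C^1([0,T];\R^d)$, the functional
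\[
\Psi_f(\chi):=f_T\cdot\chi^1_T-f_0\cdot\chi^1_0-\int_0^T\Bigl(\dot f_t\cdot\chi^1_t+f_t\cdot F_1(t,\chi_t)+\frac12|\sigma^*(t,\chi_t)f_t|^2\Bigr)dt
\]
is continuous. Moreover, $\exp(\Psi_f(X^\eps)/\eps^2)$ is the terminal value of an exponential martingale. By the Markov inequality, the left-hand side of \eqref{eq:local} is at most $-\Psi_f(\phi)$.

If $\sup_f\Psi_f(\phi)<\infty$, the part of $\Psi_f(\phi)$ that is linear in $f$ is bounded for the $L^2$ norm, so $\phi^1\in H^1$. When $\phi^1\in H^1$, integrating by parts and completing the square shows that the supremum equals $I_x(\phi)$. Thus $I_x=\sup_f\Psi_f$ on $\mathcal S_x$. This proves \eqref{eq:local} and the lower semicontinuity of $I_x$. By the Gr\"onwall lemma the level sets of $I_x$ are bounded in $H^1$, so they are compact.\qed

\subsection{Proofs of the technical lemmas}

\paragraph{Proof of Lemma \ref{lem:liouville}.}
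Suppose that such functions exist for a sequence $K\to\infty$. Since $y$ and $y^{(m)}$ are uniformly bounded, so are the intermediate derivatives. A subsequence converges in $C^{m-1}_{\rm loc}(\R)$. The limit $y$ is bounded together with its first $m-1$ derivatives, and satisfies $|y(0)|=1$ and $y_1^{(m)}=\rho(y)^\ell$ on $\R$.

If $m\ge2$, then $y_1^{(m-2)}$ is convex and bounded, hence constant. If $m=1$, then $\dot y_1\ge|y_1|^{\ell/q}$. The bounded monotone function $y_1$ must then tend to $0$ at both ends of $\R$, so it vanishes. In both cases $\rho(y)\equiv0$, which contradicts $|y(0)|=1$.\qed

\paragraph{Proof of Lemma \ref{lem:b}.}
Set $M_1:=2M$ and $D:=16M_1^3$. Let $\Gamma$ be smooth with values in $[0,1]$, equal to $1$ on $[-M_1,M_1]\times[1/M_1,M_1]$ and supported in $(-2M_1,2M_1)\times(1/(2M_1),2M_1)$. Define
\[
b(t,\rho):=\sum_{k,p\in\mathbb Z}(-1)^p\,\Gamma\bigl(2^kt-(2p+1)D,\ 2^k\rho\bigr).
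\]
The terms have disjoint supports. For a fixed $k$ this is clear. If $k<k'$ and the supports overlap in $\rho$, then $2^{k'-k}<4M_1^2$. The two time centres are an even and an odd multiple of $D2^{-k'}$. Their distance is thus at least $D2^{-k'}>4M_12^{-k}$, which exceeds the sum of the half-widths. Consequently $|b|\le1$ and $|\nabla b|\le C/\rho$.

Given $r>0$, choose $k$ with $r\le2^{-k}<2r$. Then $2^k[r/M,Mr]\subset[1/M_1,M_1]$. For all $\rho\in[r/M,Mr]$, we have $b(\cdot,\rho)=(-1)^p$ on the interval of length $2M_12^{-k}\ge4Mr$ centred at $(2p+1)D2^{-k}$. Every interval of length $16Dr$ contains one such interval of each sign. A clock changes lengths by a factor between $1/2$ and $2$, so $L:=32D$ has the required property.\qed

\end{document}
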